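\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\HH}{\mathcal{H}}

\title{Goldman formality implies multiplicativity in positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

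\begin{document}

\maketitle

\begin{abstract}
Let $\mathfrak{g}$ be the Goldman-Turaev Lie bialgebra of a compact connected oriented surface with boundary. Alekseev, Kawazumi, Kuno and Naef characterized the formality isomorphisms $\hg\to\gr\hg$ under the hypothesis that they are induced by Hopf algebra isomorphisms. We remove this hypothesis for all surfaces of positive genus: every filtered Lie algebra isomorphism $\hg\to\gr\hg$ whose associated graded is the identity is induced by an isomorphism of associative algebras which respects all boundary components. This gives a classification of all formality isomorphisms, both of the Lie algebra and of the Lie bialgebra. In genus zero the statement is false for every surface except the disk. The main step is to show that, in positive genus, all derivations of positive degree of the necklace Lie algebra are inner.
\end{abstract}

\section{Introduction}
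\label{sec:intro}

Fix a field $\K$ of characteristic zero and a compact connected oriented surface $\Sigma$ of genus $g$ with $n+1\ge 1$ boundary components. Free homotopy classes of loops in $\Sigma$ span a vector space $\mathfrak{g}$. Intersections of loops define the Goldman bracket on $\mathfrak{g}$ \cite{Go86} and, once a framing is chosen, self-intersections define the Turaev cobracket \cite{Tu91,highergenus}. The resulting Lie bialgebra is filtered. We write $\hg$ for its completion and $\gr\hg$ for its completed associated graded, which is a necklace Lie bialgebra \cite{BB02,Ginz01,Schedler}.

A \emph{Goldman formality isomorphism} is a filtered Lie algebra isomorphism $\Phi\colon\hg\to\gr\hg$ with $\gr\Phi=\id$. If $\Phi$ also preserves the cobrackets, it is a \emph{Goldman-Turaev formality isomorphism}. Maps of the first kind were constructed in \cite{KK14,KK16,MT13}. Maps of the second kind have been obtained from the Kashiwara-Vergne problem \cite{genus0,highergenus}, from the Kontsevich integral and its relatives \cite{Mas18,AN17,BDHLS,KT}, and from Hodge theory \cite{Hain}.

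One would like to know all formality isomorphisms. Since $\mathfrak{g}=\K\pi/[\K\pi,\K\pi]$ for $\pi=\pi_1(\Sigma)$, candidates are provided by \emph{expansions}, that is, by filtered algebra isomorphisms $\theta\colon\widehat{\K\pi}\to\gr\widehat{\K\pi}$ with $\gr\theta=\id$. An expansion is \emph{group-like} if it preserves coproducts, and \emph{special} if it takes standard values on the boundary loops (Definition \ref{dfn:exp}). Alekseev, Kawazumi, Kuno and Naef proved the following theorem.

\begin{thm}[\cite{AKKN}, Theorems 2.5 and 2.9]
\label{thm:old}
Let $\theta$ be a group-like expansion. If $\theta$ induces a Goldman formality isomorphism, then it is conjugate to a special expansion. It induces a Goldman-Turaev formality isomorphism if and only if, up to conjugation, it comes from a solution of the Kashiwara-Vergne problem.
\end{thm}

The restriction to maps induced by group-like expansions is also made in the later treatments \cite{highergenus,Tan}, the second of which covers closed surfaces. It is a strong restriction, because the Lie algebra $\hg$ has no evident memory of the product of $\K\pi$. Our main result says that in positive genus the bracket alone forces multiplicativity.

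\begin{thm}[see Theorem \ref{thm:main} and Proposition \ref{prop:zero}]
\label{thm:intromain}
If $g\ge1$, then the Goldman formality isomorphisms are exactly the maps induced by special expansions, and any two of them differ by an automorphism $\exp(\ad h)$ of $\gr\hg$. If $g=0$ and $\Sigma$ is not a disk, then there are Goldman formality isomorphisms which are not induced by any expansion.
\end{thm}

The words ``special expansions'' cannot be replaced by ``special group-like expansions'', even if the cobracket is preserved (Remark \ref{rem:nonhopf}). For the Lie bialgebra we obtain the following classification. Here $Z$ is the center of $\gr\hg$ and $\delta_{\gr}$ is its cobracket.

\begin{thm}[$=$ Theorem \ref{thm:KV}]
\label{thm:introKV}
Let $\Sigma$ be framed and of positive genus. A Goldman-Turaev formality isomorphism exists if and only if the Kashiwara-Vergne problem has a solution. If $\theta_F$ is the expansion given by one solution $F$, then the Goldman-Turaev formality isomorphisms are exactly the maps $\exp(\ad h)\circ\theta_F$, where $h$ has weight at least $3$ and $\delta_{\gr}(h)\in Z\,\widehat{\otimes}\,Z$.
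\end{thm}

Both theorems rest on a statement about the necklace Lie algebra $\nn$ of $\Sigma$, the graded Lie algebra whose completion is $\gr\hg$.

\begin{thm}[$=$ Theorem \ref{thm:der}]
If $g\ge1$, then every derivation of $\nn$ of positive degree is inner.
\end{thm}

For derivations induced by derivations of the free associative algebra, this is contained in \cite[\S4.2]{AKKN}. Such a derivation is determined by its values on finitely many letters, and nothing of this kind is known in advance for an abstract derivation of $\nn$. We use instead a copy of the Lie algebra of polynomial vector fields on the line, which lies in $\nn$ as soon as $\Sigma$ has a handle. With its help we correct a derivation by an inner one so that it acts in a standard way on a small family of test elements. We then show that the linear relations among brackets with test elements bound the number of letters in a cyclic word. Hence the corrected derivation cannot raise the weight, and it vanishes.

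The counterexamples in genus zero differ from standard isomorphisms by maps with values in the center. We do not know whether every counterexample is of this form, nor whether Theorem \ref{thm:introKV} holds for $g=0$ and $n\ge2$.

Section \ref{sec:results} contains the definitions, the precise statements, and the deduction of Theorem \ref{thm:introKV} from Theorem \ref{thm:intromain}. In Section \ref{sec:normal} we normalize derivations and state the bound on the number of letters (Proposition \ref{prop:count}). The main theorem is proved in Section \ref{sec:proof}, and Proposition \ref{prop:count} in Section \ref{sec:count}.

\tableofcontents

\section{Setup and statement of results}
\label{sec:results}

\subsection{Expansions}

We follow the conventions of \cite[\S2]{AKKN}. Put the basepoint on the $0$th boundary component, and choose free generators $\alpha_i,\beta_i$ ($1\le i\le g$) and $\gamma_j$ ($1\le j\le n$) of $\pi$ such that $\gamma_j$ goes around the $j$th boundary component and $\gamma_0=\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_j\gamma_j$ goes around the $0$th one.

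Let $T$ be the free associative algebra on \emph{handle letters} $x_i,y_i$ of weight $1$ and letters $z_1,\dots,z_n$ of weight $2$, and let $A$ be its completion. Set
\[
\omega=\sum_{i=1}^g[x_i,y_i]+\sum_{j=1}^n z_j,\qquad z_0=-\omega .
\]
The filtration of $\K\pi$ is the pullback of the weight filtration of $A$ under the homomorphism $\theta_{\exp}$ which sends $\alpha_i,\beta_i,\gamma_j$ to $e^{x_i},e^{y_i},e^{z_j}$. This identifies $\gr\widehat{\K\pi}$ with $A$.

\begin{dfn}
\label{dfn:exp}
An expansion is an isomorphism of filtered algebras $\theta\colon\widehat{\K\pi}\to A$ with $\gr\theta=\id$. It is group-like if it is a Hopf algebra map, the letters being primitive. It is special if $\theta(\gamma_0)=e^\omega$ and $\theta(\gamma_j)=g_je^{z_j}g_j^{-1}$ for $1\le j\le n$, with invertible elements $g_j\in A$.
\end{dfn}

For an algebra $\mathfrak{A}$ we write $|\mathfrak{A}|$ for its quotient by the (closed) span of commutators, and $a\mapsto|a|$ for the projection. Then $\hg=|\widehat{\K\pi}|$ and $\gr\hg=|A|$. An expansion $\theta$ induces a linear isomorphism $\hg\to|A|$, denoted by the same letter.

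\begin{thm}[\cite{KK14,KK16,MT13}; see \cite{AKKN}, Remark 2.3 and Theorem 2.4]
\label{thm:KKMT}
There exist special group-like expansions for which the elements $g_j$ are group-like, and each of them induces a Goldman formality isomorphism.
\end{thm}

\subsection{The necklace Lie algebra}

Let $\nn=|T|=\bigoplus_k\nn_k$ be the space of cyclic words, graded by weight, so that $|A|=\prod_k\nn_k$. For a letter $a$, the cyclic derivative $\pa_a\colon\nn\to T$ is given by
\[
\pa_a|a_1\cdots a_m|=\sum_{k:\,a_k=a}a_{k+1}\cdots a_ma_1\cdots a_{k-1}.
\]
For $h\in\nn$, define a derivation $\sigma_h$ of $T$ by
\[
\sigma_h(x_i)=-\pa_{y_i}h,\qquad \sigma_h(y_i)=\pa_{x_i}h,\qquad \sigma_h(z_j)=[z_j,\pa_{z_j}h]\quad(1\le j\le n).
\]
We have $\sigma_h(\omega)=\sum_a[a,\pa_ah]=0$. Up to an overall sign, which plays no role here, the graded Goldman bracket is \cite[\S3]{highergenus}
\begin{equation}
\label{eq:bracket}
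[h,u]=\sigma_h(u)=\sum_a|\sigma_h(a)\,\pa_au| .
\end{equation}
It has weight $-2$. The center $Z$ of $|A|$ contains the elements $|z_j^k|$ with $0\le j\le n$ and $k\ge0$, and is in fact their closed span \cite{CBEG07,highergenus}. The elements $|ab|$, where $a$ and $b$ are handle letters, span a subalgebra $\spp\cong\spp_{2g}(\K)$, which acts on $\nn$ through its standard action on the span of the handle letters \cite{Ko93,AV}.

\subsection{The main result: all Goldman formality isomorphisms}

Write $|A|_{\ge3}=\prod_{k\ge3}\nn_k$.

\begin{thm}
\label{thm:main}
Let $g\ge1$ and $n\ge0$, and let $\theta_0$ be an expansion as in Theorem \ref{thm:KKMT}. For a linear map $\Phi\colon\hg\to\gr\hg$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is a Goldman formality isomorphism.
\item[(ii)] $\Phi$ is induced by a special expansion.
\item[(iii)] $\Phi=\exp(\ad h)\circ\theta_0$ for some $h\in|A|_{\ge3}$.
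\end{enumerate}
The element $h$ is unique modulo $Z$.
\end{thm}

\begin{rem}
In particular, every Goldman formality isomorphism preserves the boundary components: for all $k\in\Z$ and $1\le j\le n$,
\[
\Phi(|\gamma_0^k|)=|e^{k\omega}|,\qquad \Phi(|\gamma_j^k|)=|e^{kz_j}| .
\]
For maps induced by group-like expansions, these equations are a reformulation of the main theorem of \cite{AKKN}; see Remark 2.6 of that paper.
\end{rem}

A derivation $D$ of the Lie algebra $\nn$ has \emph{degree} $d$ if $D(\nn_k)\subset\nn_{k+d}$ for all $k$. The infinitesimal form of Theorem \ref{thm:main} reads as follows.

\begin{thm}
\label{thm:der}
Let $g\ge1$, $n\ge0$ and $d\ge1$. Every derivation of $\nn$ of degree $d$ is of the form $\ad h$ with $h\in\nn_{d+2}$.
\end{thm}

The assumption on the genus is necessary.

\begin{prop}
\label{prop:zero}
Let $g=0$ and $n\ge1$. There is a Goldman formality isomorphism $\Phi$ which is not induced by any expansion and for which $\Phi(|\gamma_1|)\ne|e^{z_1}|$.
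\end{prop}

\begin{proof}
By \eqref{eq:bracket}, the abelianization map $|A|\to\K[[z_1,\dots,z_n]]$ vanishes on brackets. Let $\chi(u)$ be the coefficient of $z_1^2$ in the image of $u$. Since $|z_1^3|$ is central, $\Psi(u)=u+\chi(u)|z_1^3|$ is a Lie algebra automorphism with $\gr\Psi=\id$, and it moves $|e^{z_1}|$. Put $\Phi=\Psi\circ\theta_0$. If $\Phi$ were induced by an expansion, then $\Psi$ would be induced by an algebra automorphism of $A$. This would descend to an algebra automorphism of $\K[[z_1,\dots,z_n]]$ which fixes $z_1$ and moves $z_1^2$, which is impossible.
\end{proof}

\subsection{Goldman-Turaev formality and the Kashiwara-Vergne problem}

Let $\fr$ be a framing of $\Sigma$, with rotation number $\rot_\fr$, Turaev cobracket $\delta^\fr$ and graded cobracket $\delta^\fr_{\gr}$. The Kashiwara-Vergne problem for $(\Sigma,\fr)$ consists of the equations (KV I) and (KV II) of \cite[\S2.4]{AKKN} for a tangential automorphism $F$ of the completed free Lie algebra. We only need the following facts about it.

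\begin{thm}[\cite{highergenus}, Theorems 1.7 and 1.9; \cite{AKKN}, \S2.4]
\label{thm:known}
If $F$ is a solution, then $\theta_F=F^{-1}\circ\theta_{\exp}$ is an expansion as in Theorem \ref{thm:KKMT}, and it induces a Goldman-Turaev formality isomorphism. For $g\ge1$, solutions exist unless
\begin{equation}
\label{eq:exceptional}
g=1,\qquad \rot_\fr(\gamma_j)=-1\ \ (1\le j\le n),\qquad (\rot_\fr(\alpha_1),\rot_\fr(\beta_1))\ne(0,0).
\end{equation}
\end{thm}

Together with Theorem \ref{thm:main}, this yields the classification for the Lie bialgebra.

\begin{thm}
\label{thm:KV}
Let $g\ge1$. A linear map $\Phi\colon\hg\to\gr\hg$ is a Goldman-Turaev formality isomorphism for $\fr$ if and only if
\[
\Phi=\exp(\ad h)\circ\theta_F,
\]
where $F$ solves the Kashiwara-Vergne problem for $(\Sigma,\fr)$ and $h\in|A|_{\ge3}$ satisfies $\delta^\fr_{\gr}(h)\in Z\,\widehat{\otimes}\,Z$. The solution $F$ may be prescribed arbitrarily, and then $h$ is unique modulo $Z$.
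\end{thm}

\begin{proof}
Write $\delta=\delta^\fr_{\gr}$, and recall the cocycle identity
\begin{equation}
\label{eq:cocycle}
\delta[h,u]=h\cdot\delta(u)-u\cdot\delta(h).
\end{equation}

First suppose that a solution $F$ exists. By Theorem \ref{thm:main} with $\theta_0=\theta_F$, we have to decide when $\exp(\ad h)$ preserves $\delta$, or equivalently when $\ad h$ is a coderivation. By \eqref{eq:cocycle}, this happens if and only if $\delta(h)$ is $\nn$-invariant. It remains to see that a homogeneous invariant of $\nn\otimes\nn$ lies in $Z\otimes Z$. Write it as $\sum u_i\otimes v_i$ with the smallest possible number of terms. The $u_i$ span a finite dimensional ideal of $\nn$. The centralizer of this ideal is an ideal, and it contains $\nn_k$ for all large $k$ for reasons of weight. The map $\ad|y_1|\colon\nn_{k+1}\to\nn_k$ is onto, because it is induced by a locally nilpotent derivation of $T$ which sends $x_1$ to $-1$. Hence the centralizer is all of $\nn$, and the $u_i$ are central. The same holds for the $v_i$.

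Now suppose that there is no solution, so that \eqref{eq:exceptional} holds. The failure of formality for these framings was found in \cite{highergenus}; we check that it applies to arbitrary $\Phi$. Let $\fr_0$ be a framing with the same rotation numbers on the boundary and with rotation number $0$ on $\alpha_1$ and $\beta_1$, and let $F_0$ be a solution for $\fr_0$. The difference $\chi=\rot_\fr-\rot_{\fr_0}$ is a non-zero class in $H^1(\Sigma,\Z)$ which vanishes on the boundary, and by the definition of the framed cobracket \cite[\S2]{highergenus},
\[
\delta^\fr|\gamma|=\delta^{\fr_0}|\gamma|\pm\chi(\gamma)\,|1|\wedge|\gamma|\qquad(\gamma\in\pi),
\]
with a fixed sign. Put $p=\chi(\beta_1)|x_1|-\chi(\alpha_1)|y_1|$. The derivation $\sigma_p$ sends the Lie series $\log\theta_{F_0}(\gamma)$ to the scalar $\chi(\gamma)$. Therefore $\theta_{F_0}$ transports $\delta^\fr$ to the map $u\mapsto\delta(u)\pm|1|\wedge[p,u]$. If $\exp(\ad h)\circ\theta_{F_0}$ preserves the cobrackets and $h_3$ is the part of $h$ of weight $3$, then the terms of degree $-1$ give, by \eqref{eq:cocycle},
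\[
u\cdot\delta(h_3)=\mp|1|\wedge[p,u]\qquad(u\in\nn).
\]
As $\rot_\fr(\gamma_j)=-1$ for $j\ge1$, the map $\delta$ is Schedler's cobracket \cite[\S3]{highergenus}. It is a sum over pairs of letters, either two handle letters contracted by the symplectic form or two copies of the same $z_j$. So it kills $|v^3|$ and $|vz_j|$ for $v\in\K x_1+\K y_1$, and these elements span $\nn_3$. Thus $|1|\wedge[p,u]=0$ for all $u$, which is false for $u=|x_1y_1|$.
\end{proof}

\begin{rem}
\label{rem:nonhopf}
For every framing, $\delta^\fr_{\gr}|x_1^3|=0$. The automorphism $\exp(\ad|x_1^3|)$ sends $|y_1|$ to $|y_1|+3|x_1^2|$. A Hopf algebra automorphism of $A$ sends $y_1$ to a Lie series, whose image in $|A|$ is linear in the letters. So $\exp(\ad|x_1^3|)\circ\theta_F$ is a Goldman-Turaev formality isomorphism which is not covered by Theorem \ref{thm:old}.
\end{rem}

\section{Cyclic words and vector fields on the line}
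\label{sec:normal}

From now on $g\ge1$. We write $x=x_1$, $y=y_1$ and $\HH=\{x_i,y_i;\ i\ge2\}$.

\subsection{Polynomial coordinates}

We encode powers of $x$ by commuting variables. This device, and the division by $\Delta_\ba$ below, are familiar from the mould theoretic approach to the elliptic Kashiwara-Vergne Lie algebra \cite{RS}.

For a polynomial $f(\tau)$, let $f[s,t]=(f(s)-f(t))/(s-t)$, so that $f[t,t]=f'(t)$. Let $\lambda$ and $\rho$ be the operators of left and right multiplication by $x$ on $T$.

A \emph{skeleton} is a non-empty word $\ba=a_1\cdots a_r$ in the letters other than $x$. Indices are read modulo $r$. For $P\in\K[t_1,\dots,t_r]$, define $|P;\ba|\in\nn$ by linearity from
\[
|t_1^{k_1}\cdots t_r^{k_r};\ba|=|x^{k_1}a_1x^{k_2}a_2\cdots x^{k_r}a_r| .
\]
Thus $a_i$ lies between the variables $t_i$ and $t_{i+1}$. The \emph{component} $u_\ba\in\K[t_1,\dots,t_r]$ of $u\in\nn$ is the polynomial in which $t_1^{k_1}\cdots t_r^{k_r}$ has the same coefficient as $x^{k_1}a_1\cdots a_{r-1}x^{k_r}$ has in $\pa_{a_r}u$. The map $u\mapsto(u_\ba)_\ba$ identifies $\nn/|\K[x]|$ with the space of finitely supported families which are invariant under simultaneous rotation of letters and variables. Its inverse is $(u_\ba)\mapsto\sum_\ba\frac1r|u_\ba;\ba|$.

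The operator $\ad|xy|$ multiplies a cyclic word by $\#y-\#x$, where $\#a$ is the number of occurrences of $a$. We call $\wt+\#y-\#x$ the \emph{level}. The letter $x$ has level $0$, the letters of $\HH$ have level $1$, and $y,z_0,\dots,z_n$ have level $2$. The bracket has level $-2$.

For $f\in\K[\tau]$, put $L_f=-|f(x)y|$. The derivation $\sigma_{L_f}$ sends $x$ to $f(x)$ and $y$ to $-f[\lambda,\rho]y$, and it kills $[x,y]$ and the other letters. Hence
\[
[L_f,L_\psi]=L_{f\psi'-f'\psi},\qquad [L_f,|\psi(x)|]=|(f\psi')(x)| .
\]
So the $L_f$ form a copy $W$ of the Lie algebra of polynomial vector fields on the line. Set
\[
\Delta_\ba=\prod_{i:\,a_i=y}(t_i-t_{i+1}),\qquad X_f=\sum_{i=1}^rf(t_i)\frac{\pa}{\pa t_i}.
\]
The polynomial $\Delta_\ba$ is non-zero unless $\ba$ is the single letter $y$. For $\ba\ne y$ we have
\begin{equation}
\label{eq:Waction}
[L_f,u]_\ba=X_fu_\ba-\sum_{i:\,a_i=y}f[t_i,t_{i+1}]\,u_\ba=\Delta_\ba\,X_f(u_\ba/\Delta_\ba).
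\end{equation}

Our test elements are
\[
E_{j,N}(f)=|f(x)z_j^N|\qquad(0\le j\le n,\ N\ge1).
\]
Put $\nabla_0u=\pa_yu$ and $\nabla_ju=\pa_yu+[x,\pa_{z_j}u]$ for $j\ge1$. Then
\begin{equation}
\label{eq:test}
[E_{j,N}(f),u]=\bigl|z_j^N\cdot f[\lambda,\rho]\nabla_ju\bigr| .
\end{equation}
For $j\ge1$ this is \eqref{eq:bracket}. For $j=0$ it follows from $[E_{0,N}(f),u]=-\sigma_u(E_{0,N}(f))$ and $\sigma_u(z_0)=0$. In both cases, $\ad E_{j,N}(f)$ is induced by a derivation of $T$ satisfying
\begin{equation}
\label{eq:testder}
y\mapsto f[\lambda,\rho]z_j^N,\qquad z_j\mapsto[z_j^N,f(x)],
\end{equation}
which kills $x$, the letters of $\HH$, and the $z_i$ with $0\le i\le n$, $i\ne j$.

\subsection{Cocycles of the Lie algebra of vector fields}

The next lemma is a low degree computation of Gelfand-Fuchs type; compare \cite{FF,Kaw93}. We give a direct proof.

\begin{lem}
\label{lem:witt}
Let $\Delta$ be a non-zero product of differences $t_i-t_j$, and let $L_f\in W$ act on $\mathcal{M}=\Delta^{-1}\K[t_1,\dots,t_r]$ by $X_f$.
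\begin{enumerate}
\item[(i)] Every $1$-cocycle $L_f\mapsto c(f)$ with values in $\mathcal{M}$ has the form
\[
c(f)=X_fU+\sum_{i\le j}\kappa_{ij}f[t_i,t_j],\qquad U\in\mathcal{M},\ \kappa_{ij}\in\K .
\]
\item[(ii)] Every linear map $e\colon\K[\tau]\to\mathcal{M}$ with $e(f\psi')=X_fe(\psi)$ has the form $e(\psi)=\sum_im_i\psi(t_i)$ with $m_i\in\K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{K}=\K(t_1,\dots,t_r)$ and $\pa_i=\pa/\pa t_i$. The functionals $f\mapsto f^{(k)}(t_i)$ are linearly independent over $\mathcal{K}$.

(i) Extend the maps $c$ and $c_i=\pa_i\circ c$ from $\K[\tau]$ to $\mathcal{K}[\tau]$ by $\mathcal{K}$-linearity. The cocycle identity
\[
c(f\psi'-f'\psi)=\sum_i\bigl(f(t_i)c_i(\psi)-\psi(t_i)c_i(f)\bigr)
\]
remains valid. Taking $f=\prod_i(\tau-t_i)$ and $\psi=\tau^kf$, we see that $c$ kills all multiples of $\prod_i(\tau-t_i)^2$. Hence $c(f)=\sum_i(m_if(t_i)+m_i'f'(t_i))$ with $m_i,m_i'\in\mathcal{K}$. These coefficients are obtained from $c(1),\dots,c(\tau^{2r-1})$ by inverting a confluent Vandermonde matrix, so they are regular outside the diagonals $t_i=t_j$. The cocycle identity now becomes
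\[
\sum_{i,j}(\pa_jm_i-\pa_im_j)f(t_j)\psi(t_i)+\sum_{i,j}(\pa_jm_i')\bigl(f(t_j)\psi'(t_i)-\psi(t_j)f'(t_i)\bigr)=0 .
\]
So the $m_i'=\kappa_{ii}$ are constants and the form $\sum m_i\,dt_i$ is closed. The first algebraic de Rham cohomology of the complement of the diagonals is spanned by the forms $d\log(t_i-t_j)$ \cite{Arnold,Gr}. Thus $\sum m_i\,dt_i=dU+\sum_{i<j}\kappa_{ij}\,d\log(t_i-t_j)$ with $U$ regular outside the diagonals. This is the required formula, and it shows that $X_fU\in\mathcal{M}$ for all $f$.

Suppose that $U=G/(t_i-t_j)^k$ has a pole of order $k\ge1$ along $t_i=t_j$. Then
\[
X_fU=\frac{X_fG-kf[t_i,t_j]\,G}{(t_i-t_j)^k}.
\]
Take a general point of this hyperplane, and choose $f$ vanishing at all its coordinates, with a simple zero at the $i$th one. The numerator does not vanish at this point, so $X_fU$ also has a pole of order $k$. Hence $U\in\mathcal{M}$.

(ii) Taking $\psi=\tau$ gives $e(f)=\sum m_if(t_i)$ with $m_i=\pa_ie(\tau)$. The general identity then reads $\sum_{i,j}(\pa_jm_i)f(t_j)\psi(t_i)=0$, so the $m_i$ are constants.
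\end{proof}

\subsection{Normalization of derivations}

In this subsection $d\ge2$ is even. We call a derivation of $\nn$ \emph{balanced} if it raises both the weight and the level by $d$. Two derivations are \emph{equivalent} if their difference is inner. All corrections below are by elements $h$ of weight and level $d+2$, so they keep a derivation balanced.

\begin{lem}
\label{lem:handle}
Every balanced derivation is equivalent to a balanced derivation which kills $W$, $|\K[x]|$ and $|y^2|$.
\end{lem}

\begin{proof}
Let $D$ be balanced. The cocycle $L_f\mapsto DL_f$ takes values in level $d+2\ge4$, so it involves finitely many skeletons, all of length at least $2$. By \eqref{eq:Waction}, Lemma \ref{lem:witt}(i) applies to each component divided by $\Delta_\ba$. By homogeneity we may take the functions $U$ of degree $0$, and by averaging we may take them to form a rotation invariant family. The polynomials $\Delta_\ba U$ are then the components of an element $h$. After replacing $D$ by $D+\ad h$,
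\begin{equation}
\label{eq:DL}
(DL_f)_\ba=\Delta_\ba\sum_{i\le j}\kappa_{ij}f[t_i,t_j],
\end{equation}
with constants $\kappa_{ij}$ depending on $\ba$.

In particular, $y$ enters $DL_f$ only through $[x,y]$. The derivation $\sigma_{|\psi(x)|}$ sends $y$ to $\psi'(x)$ and kills $[x,y]$ and the other letters, so $DL_f$ commutes with $|\psi(x)|$. Therefore $e(\psi)=D|\psi(x)|$ satisfies $e(f\psi')=[L_f,e(\psi)]$. It takes values in level $d$. The skeleton $y$ can occur only if $d=2$, and then the corresponding part $e_0$ of $e$ has $e_0(\tau)=\nu L_{\tau^2}$ with $\nu\in\K$. Since $e_0(1)=[L_1,e_0(\tau)]=2\nu L_\tau$ commutes with $W$, we get $\nu=0$ and $e_0(f)=[L_f,e_0(\tau)]=0$. For the other skeletons we use Lemma \ref{lem:witt}(ii), and obtain
\[
e(\psi)=|\psi(x)v|,\qquad v\in B,
\]
where $B\subset T$ is the subalgebra generated by $[x,y]$ and the letters other than $x$ and $y$.

Let $Y=\frac12|y^2|$ and $u=DY$. The derivation $\sigma_Y$ sends $x$ to $-y$ and kills $B$. Applying $D$ to the relation $[|\psi(x)|,Y]=-L_{\psi'}$ gives
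\[
\bigl|(\psi[\lambda,\rho]y)\,v\bigr|+[|\psi(x)|,u]+DL_{\psi'}=0 .
\]
Take the component at a skeleton $\ba$ of level $d+2$ and divide by $\Delta_\ba$:
\begin{equation}
\label{eq:three}
\sum_i\mu_i\,\frac{\psi(t_i)-\psi(t_{i+1})}{(t_i-t_{i+1})^2}+\sum_i\frac{u_i}{\Delta_\ba}\,\psi'(t_i)+\sum_{i\le j}\kappa_{ij}\psi'[t_i,t_j]=0 .
\end{equation}
Here $\mu_i=0$ if $a_i\ne y$. If $a_i=y$, then $\mu_i$ is the coefficient in $v$ of the word $a_{i+1}\cdots a_{i-1}$, with each $y$ replaced by $[x,y]$. Finally,
\[
u_i=u_{a_1\cdots a_{i-1}ya_i\cdots a_r}(t_1,\dots,t_i,t_i,\dots,t_r).
\]

The coefficient of $\psi(t_i)$ in \eqref{eq:three} gives $\mu_i(t_i-t_{i+1})^{-2}=\mu_{i-1}(t_{i-1}-t_i)^{-2}$. So all $\mu_i$ vanish unless $\ba=yy$. Hence $v$ is a multiple of $[x,y]$, and $e=0$.

The coefficient of $\psi''(t_i)$ gives $\kappa_{ii}=0$. With $\kappa_{ji}=\kappa_{ij}$, the coefficient of $\psi'(t_i)$ gives
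\[
u_i=-\Delta_\ba\sum_{j\ne i}\frac{\kappa_{ij}}{t_i-t_j}.
\]
As $u_i$ is a polynomial, the only constants which can be non-zero are the $\kappa_{i,i+1}$ with $a_i=y$. For such $i$, the polynomials $u_i$ and $u_{i+1}$ agree on the hyperplane $t_i=t_{i+1}$, by their definition. By the last formula, their restrictions are those of $\mp\kappa_{i,i+1}\Delta_\ba/(t_i-t_{i+1})$. If $\ba\ne yy$, this forces $\kappa_{i,i+1}=0$. If $\ba=yy$, then $u_{yyy}(t_1,t_1,t_2)=\kappa_{12}(t_1-t_2)$. The linear part of the rotation invariant polynomial $u_{yyy}$ is a multiple of $t_1+t_2+t_3$, so again $\kappa_{12}=0$. By \eqref{eq:DL}, $D$ kills $W$.

We now have $[|x^2|,u]=0$ and $[|xy|,u]=2u$. In a finite dimensional $\mathfrak{sl}_2$-module, the lowering operator is injective on eigenvectors with positive eigenvalue. Hence $u=0$.
\end{proof}

\begin{dfn}
A balanced derivation $D$ is \emph{normalized} if it kills $W$, $|\K[x]|$ and $\spp$, and there are constants $c_{j,N}\in\K$ such that
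\[
DE_{j,N}(f)=c_{j,N}\,E_{j,N+d/2}(f)\qquad(0\le j\le n,\ N\ge1,\ f\in\K[\tau]).
\]
\end{dfn}

\begin{prop}
\label{prop:normal}
Every balanced derivation is equivalent to a normalized one.
\end{prop}

\begin{proof}
Let $D$ kill $W$, $|\K[x]|$ and $|y^2|$. These elements commute with $|b|$ for $b\in B$, so we may still correct $D$ by $\ad|b|$.

Let $C\subset T$ be generated by $x$ and $B$. Replacing $y$ by $[x,y]$ multiplies polynomial coefficients by differences of adjacent variables. Hence $C$ is free on $[x,y]$ and the letters other than $y$. The map $|C|\to\nn$ multiplies components by $\Delta_\ba$, so it is injective in levels $\ge3$. We replace the free generator $[x,y]$ by $z_0$. In this proof, skeletons and components of elements of $|C|$ refer to the alphabet $\{z_0,\dots,z_n\}\cup\HH$. A word in this alphabet is \emph{pure} if it is a power of one $z_j$ or a word in $\HH$.

For $w\in B$ of positive weight, the map $\psi\mapsto D|\psi(x)w|$ is $W$-equivariant, with values in level $\ge3$. By Lemma \ref{lem:witt}(ii),
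\[
D|\psi(x)w|=|\psi(x)\eta(w)|
\]
for a unique $\eta(w)\in B$. For $i\ge2$, put $Q_{y_i}(f)=|f(x)x_i|$ and $Q_{x_i}(f)=-|f(x)y_i|$. For $a\in\HH$, the operator $\ad Q_a(f)$ acts on $|C|$ by the derivation which sends $a$ to $f(x)$ and kills the other generators.

\emph{Step 1: the elements $\eta(z_k)$ can be made pure.} By \eqref{eq:testder}, $\ad E_{j,1}(f)$ multiplies the component at a skeleton $\bb$ by
\[
\ell_j(f)=\sum_{i:\,b_i=z_j}\bigl(f(t_{i+1})-f(t_i)\bigr).
\]
The functionals $\ell_0,\dots,\ell_n$ all vanish if and only if $\bb$ is pure. Also by \eqref{eq:testder},
\begin{equation}
\label{eq:commute}
[E_{j,M}(f),E_{k,N}(\psi)]=0\qquad\text{if $j\ne k$ or $\min(M,N)=1$.}
\end{equation}
Let $e_k(\psi)$ be the $\bb$-component of $DE_{k,1}(\psi)$. It is a combination of the $\psi(t_i)$ with constant coefficients, and \eqref{eq:commute} gives $\ell_j(f)e_k(\psi)=\ell_k(\psi)e_j(f)$. If $\bb$ is not pure, it follows that $e_k=\nu_\bb\ell_k$ for all $k$, with a unique rational function $\nu_\bb$. Comparing coefficients shows that $\nu_\bb$ is a constant. Put $\nu_\bb=0$ for pure $\bb$. The $\nu_\bb$ are the components of an element $h\in|B|$. After replacing $D$ by $D+\ad h$, each $\eta(z_k)$ is a combination of pure words.

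\emph{Step 2: if $\eta(z_k^N)$ is a combination of pure words, then it is a multiple of $z_k^{N+d/2}$, and it is zero if $N=1$.} Put $m=N+d/2\ge2$ and write $\eta(z_k^N)=v+\sum_ic_iz_i^m$, where $v$ is a combination of words of length $2m$ in $\HH$.

Apply $D$ to $[Q_a(\tau),E_{k,N}(\tau^2)]=0$. On $|C|$, the operator $\ad E_{k,N}(\tau^2)$ only produces words containing $z_k$. Hence $[Q_a(\tau),|x^2v|]=0$. For non-empty words $v_1,v_2$ in $\HH$, the coefficient of $|x^2v_1xv_2|$ in this bracket is the coefficient of $v_1av_2$ in $v$. So $v=0$.

Now assume that $i\ne k$ or $N=1$, and apply $D$ to $[E_{i,2}(\tau),E_{k,N}(\tau^2)]=0$. The operator $\ad E_{k,N}(\tau^2)$ produces no word with skeleton $z_i^{m+1}$. For $i\ne k$ this was just observed, and for $N=1$ it holds because $\ell_k=0$ on pure skeletons. Therefore
\[
0=c_i\,[E_{i,2}(\tau),|x^2z_i^m|]=c_i\bigl(|x^2z_i^mxz_i|-|x^2z_ixz_i^m|\bigr),
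\]
and $c_i=0$ because $m\ge2$. This completes Step 2.

By Steps 1 and 2, $D$ kills all $E_{j,1}(f)$. These commute with $E_{k,N}(\psi)$ and $Q_a(\psi)$, and hence with their images under $D$. So $\eta(z_k^N)$ and $\eta(a)$, $a\in\HH$, are combinations of pure words. Step 2 now gives the required formula for $DE_{k,N}(f)$.

\emph{Step 3: the other handles.} Write $DQ_a(f)=|f(x)\eta_a|$. The weight $d+1$ of $\eta_a$ is odd, so $\eta_a$ is a combination of words in $\HH$. Let $\Xi(aw)$ be the coefficient of $w$ in $\eta_a$. This defines a function $\Xi$ on words of length $d+2$ in $\HH$, and we claim that it is rotation invariant. Since $[Q_a(\tau),Q_b(\tau^2)]\in|\K[x]|$, we have
\[
[Q_a(\tau),|x^2\eta_b|]=[Q_b(\tau^2),|x\eta_a|].
\]
The coefficients of $|x^2v_1xv_2|$, with $v_1$ and $v_2$ non-empty, and of $|x^3w|$ give
\[
\Xi(bv_1av_2)=\Xi(av_2bv_1),\qquad \Xi(baw)+\Xi(bwa)=\Xi(abw)+\Xi(awb).
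\]
If $d\ge4$, the first equation gives invariance under rotation by two and by three places, which proves the claim. If $d=2$, it shows that $\Xi'(aw)=\Xi(aw)-\Xi(wa)$ changes sign under rotation by one place. By the second equation, $\Xi'$ is invariant under the transposition of the first two letters. So it is invariant under the conjugates of this transposition by rotations, and hence under all permutations. Thus $\Xi'=0$, as claimed.

The element $h=\frac1{d+2}\sum_w\Xi(w)|w|$ therefore satisfies $\pa_ah=\eta_a$, and $D+\ad h$ kills all $Q_a(f)$. Since $h$ commutes with every $E_{j,N}(f)$, the earlier properties are kept. Finally, $\spp$ is generated by $|x^2|$, $|y^2|$ and the $|xa|$ with $a\in\HH$. So $D+\ad h$ is normalized.
\end{proof}

The last ingredient says that a normalized derivation essentially cannot create letters. Let $S$ be one of the sets $\{y\}$ and $\{y,z_1,\dots,z_n\}$. For a cyclic word $w$ in the original letters, let $\#_S(w)$ be the number of its letters which lie in $S$. Call $w$ \emph{full} if all its letters lie in $S\cup\{x\}$.

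\begin{prop}
\label{prop:count}
Let $D$ be normalized, let $w$ be a cyclic word, and let $w'$ be a cyclic word occurring in $Dw$. Then $\#_S(w')\le\#_S(w)$, unless $w'$ is full and $w$ is not, in which case $\#_S(w')\le\#_S(w)+1$.
\end{prop}

We prove this in Section \ref{sec:count}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:der}}
\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:der}}

Let $D$ have degree $d\ge1$. Its restriction to $\spp$ is a cocycle with values in the finite dimensional module $\nn_{d+2}$. By Whitehead's lemma, we may assume that $D$ kills $\spp$. Then $D$ preserves each of the numbers $\#y_i-\#x_i$. Their sum is congruent to the weight modulo $2$, so $D=0$ if $d$ is odd.

Let $d$ be even. Then $D$ is balanced, and by Proposition \ref{prop:normal} we may assume that it is normalized. We show that $D=0$. Suppose that a cyclic word $w'$ occurs in $Dw$, so that $\wt(w')\ge\wt(w)+2$.

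Since $D$ commutes with the action of $\spp$, it commutes with that of $\mathrm{Sp}_{2g}(\K)$. This group contains the permutations of the handles and the substitutions $(x_i,y_i)\mapsto(y_i,-x_i)$. So Proposition \ref{prop:count} remains true with $(x,y)$ replaced by any pair $(x_i,y_i)$ or $(y_i,x_i)$. With $\#z=\sum_{j\ge1}\#z_j$, it applies to each summand on the right hand side of
\[
\wt=(\#y_1+\#z)+(\#x_1+\#z)+\sum_{i\ge2}\#y_i+\sum_{i\ge2}\#x_i .
\]

If $w'$ contains letters from two different handles, then it is not full in any of these applications, and $\wt(w')\le\wt(w)$. Otherwise we may assume that $w'$ contains no letter of $\HH$, so that only the first two summands contribute to $\wt(w')$. If $w$ contains no letter of $\HH$ either, then $w$ is full in these two applications, and $\wt(w')\le\wt(w)$. If it does, then $\wt(w')\le(\wt(w)-1)+2$. In each case we have a contradiction. \qed

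\subsection{Proof of Theorem \ref{thm:main}}

We need the following well-known fact, which goes back to Kontsevich \cite{Ko93} for $n=0$; see also \cite{highergenus}.

\begin{lem}
\label{lem:ham}
Let $G$ be a filtered algebra automorphism of $A$ with $\gr G=\id$. Then $G$ fixes $\omega$ and maps each of $z_1,\dots,z_n$ to a conjugate if and only if $G=\exp(\sigma_h)$ for some $h\in|A|_{\ge3}$.
\end{lem}

\begin{proof}
Let $\xi=\log G$. Inner derivations form an ideal. So, by the Baker-Campbell-Hausdorff formula, $G$ fixes $z_j$ up to an inner automorphism if and only if $\xi$ kills $z_j$ up to an inner derivation. The condition on $G$ therefore says that $\xi(\omega)=0$ and $\xi(z_j)=[z_j,u_{z_j}]$ for some $u_{z_j}$ without constant term. This holds for $\xi=\sigma_h$. Conversely, put $u_{x_i}=\xi(y_i)$ and $u_{y_i}=-\xi(x_i)$. The equation $\xi(\omega)=0$ reads $\sum_aau_a=\sum_au_aa$. So the part $v_m$ of length $m$ of $\sum_aau_a$ is rotation invariant, and $h=\sum_m|v_m|/m$ satisfies $\pa_ah=u_a$ for all letters $a$.
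\end{proof}

By Lemma \ref{lem:ham}, the special expansions are the maps $\exp(\sigma_h)\circ\theta_0$ with $h\in|A|_{\ge3}$. By \eqref{eq:bracket}, this proves that (ii) and (iii) are equivalent. Theorem \ref{thm:KKMT} shows that (iii) implies (i).

Assume (i). Then $\Psi=\Phi\circ\theta_0^{-1}$ is a filtered automorphism of the Lie algebra $|A|$ with $\gr\Psi=\id$. Its logarithm is a derivation which raises the filtration, so $\log\Psi=\sum_{d\ge1}D_d$, where $D_d$ is a derivation of $\nn$ of degree $d$. By Theorem \ref{thm:der}, $D_d=\ad h_{d+2}$ with $h_{d+2}\in\nn_{d+2}$. Hence (iii) holds with $h=\sum_dh_{d+2}$. As $\ad h=\log\Psi$, the element $h$ is unique modulo $Z$. \qed

\section{Proof of Proposition \ref{prop:count}}
\label{sec:count}

We start with two lemmas on commutators with a boundary element $c\in\{z_0,\dots,z_n\}$.

\begin{lem}[\cite{AKKN}, Propositions 3.8 and 3.9]
\label{lem:AKKN}
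If $v\in T$ satisfies $|c^Nv|=0$ for all $N\ge1$, then $v\in[c,T]$.
\end{lem}

The first of the cited propositions treats the case where $c$ is a free generator. This includes $c=z_0$ for $n\ge1$, after replacing the generator $z_1$ by $z_0$. The second treats $c=z_0$ for $n=0$. Both are stated for the completed algebra, and they restrict to $T$ by homogeneity.

We also allow rational coefficients. Let
\[
\widetilde{T}=\bigoplus_{q\ge0}\ \bigoplus_{\bb=b_1\cdots b_q}\K(s_0,\dots,s_q)\,\bb ,
\]
where $\bb$ runs over words in the letters other than $x$. The product is concatenation, with the last variable of the first factor identified with the first variable of the second. We embed $T$ by sending $x^{k_0}b_1x^{k_1}\cdots b_qx^{k_q}$ to $s_0^{k_0}\cdots s_q^{k_q}\,\bb$. The operator $\lambda-\rho$ is multiplication by $s_0-s_q$, so it is invertible on the part $\widetilde{T}_+$ with $q\ge1$. The substitutions
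\[
z_0\mapsto-\omega,\qquad y\mapsto-(\lambda-\rho)^{-1}\Bigl(\sum_{j\ge0}z_j+\sum_{i\ge2}[x_i,y_i]\Bigr)
\]
are mutually inverse. So $\widetilde{T}$ has the same description in the alphabet $\{z_0,\dots,z_n\}\cup\HH$, in which $c$ is a letter.

\begin{lem}
\label{lem:marker}
Let $v',v''\in\widetilde{T}_+$, and suppose that $x^Mv'-v''x^M\in[c,\widetilde{T}]$ for all $M\ge0$. Then there are $\psi_k\in\K(\tau)$ such that
\[
v'=\sum_{k\ge1}\psi_k(x)c^k,\qquad v''=\sum_{k\ge1}c^k\psi_k(x).
\]
\end{lem}

\begin{proof}
Write $v_\bb$ for the coefficient of a word $\bb$ in $v$, using the second alphabet. Let $\bb$ be a word of length $q\ge1$ which neither begins nor ends with $c$, and let $k\ge0$. For $v\in[c,\widetilde{T}]$, the sum
\[
\sum_{i=0}^kv_{c^i\bb c^{k-i}}(s_{-i},\dots,s_{q+k-i})
\]
telescopes to zero. For $v=x^Mv'-v''x^M$, this is a linear relation, with coefficients independent of $M$, among the $M$th powers of the distinct variables $s_{-k},\dots,s_0,s_q,\dots,s_{q+k}$. By the Vandermonde determinant, all its coefficients vanish. Hence only the words $c^k$ occur in $v'$ and $v''$.

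For $k\ge1$ and $v\in[c,\widetilde{T}]$, the sum $\sum_{i\in\Z/(2k+1)}v_{c^k}(s_i,\dots,s_{i+k})$ also telescopes to zero. The coefficient of $s_0^M$ gives $v'_{c^k}(s_0,\dots,s_k)=v''_{c^k}(s_{-k},\dots,s_0)$. So both sides depend on $s_0$ only.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Since $D$ kills $|\K[x]|$, the word $w$ has a skeleton $\ba=a_1\cdots a_r$. The word $w'$ has level at least $3$, so it has a skeleton $\bb=b_1\cdots b_q$ with $q\ge2$. Let $R=\K[t_1,\dots,t_r]$, and let $I\subset R$ be the ideal spanned by the monomials of degree greater than $r$. Put $J=\{0\}$ if $S=\{y\}$, and $J=\{0,\dots,n\}$ otherwise. For $j\in J$, define a $\K[\lambda,\rho]$-linear map
\[
\Theta_j\colon R[\lambda,\rho]\to T,\qquad\Theta_j(P)=\nabla_jD|P;\ba|\quad(P\in R).
\]
Its values have positive level, so they lie in $\widetilde{T}_+$.

Call $f\in R[\tau]$ \emph{admissible} if $f[t_i,t_{i+1}]=0$ for all $i$ with $a_i\in S$. Here divided differences are taken in $\tau$. Admissible polynomials form an $R$-module, which contains all multiples of
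\[
p(\tau)=\prod_{i=1}^r(\tau-t_i)^2=\sum_{l=0}^{2r}p_l\tau^l .
\]

\emph{Step 1: if $f$ is admissible and $j\in J$, then $\Theta_j(f[\lambda,\rho])\in[z_j,T]$.} Write $f=\sum_kP_k\tau^k$ with $P_k\in R$. The operator $\nabla_j$ cuts a cyclic word with skeleton $\ba$ at letters $a_i\in S$. On the resulting word, $\lambda$ and $\rho$ act by $t_{i+1}$ and $t_i$. So \eqref{eq:test} gives the relations
\begin{equation}
\label{eq:relation}
\sum_k\bigl[E_{j,N}(\tau^k),|P_k;\ba|\bigr]=0\qquad(N\ge1).
\end{equation}
Apply $D$. The terms in which $D$ acts on the test elements add up to a multiple of \eqref{eq:relation} with $N+d/2$ in place of $N$, so they cancel. By \eqref{eq:test}, the remaining terms give $|z_j^N\,\Theta_j(f[\lambda,\rho])|=0$. Now use Lemma \ref{lem:AKKN}.

\emph{Step 2: $\Theta_j(p(\lambda)P)=\Theta_j(p(\rho)P)=0$ for $P\in I$.} For any $P\in R$, apply Step 1 to $f=\tau^Mp(\tau)P$. Lemma \ref{lem:marker} yields rational functions $\psi_{k,P}$ such that
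\[
\Theta_j(p(\lambda)P)=(\lambda-\rho)\sum_k\psi_{k,P}(\lambda)z_j^k,\qquad
\Theta_j(p(\rho)P)=(\lambda-\rho)\sum_k\psi_{k,P}(\rho)z_j^k .
\]
Computing $\Theta_j(p(\lambda)p(\rho)P)$ in two ways, we obtain an identity of rational functions of two variables,
\[
\sum_{l=0}^{2r}\rho^l\,\psi_{k,p_lP}(\lambda)=\sum_{l=0}^{2r}\lambda^l\,\psi_{k,p_lP}(\rho).
\]
The right hand side is killed by $(\pa/\pa\lambda)^{2r+1}$. Since $p_{2r}=1$, it follows that $\psi_{k,P}$ is a polynomial of degree at most $2r$. On the other hand, $D$ preserves $\#x-\#y$ and $\nabla_j$ raises it by one. So if $P$ is homogeneous, then $\psi_{k,P}$ is homogeneous of degree $\deg P+2r-\#y(\ba)$. For $\deg P>r$ this exceeds $2r$, and $\psi_{k,P}=0$.

\emph{Step 3: if $f$ is admissible and $P\in I$, then $v=\Theta_j(Pf[\lambda,\rho])$ is zero.} Divide $\lambda^M$ by $p(\lambda)$ and $\rho^M$ by $p(\rho)$. By Step 2, only the remainders contribute to $x^Mvx^M=\Theta_j(\lambda^M\rho^MPf[\lambda,\rho])$. By Step 1,
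\[
x^Mvx^M\in\sum_{k,l<2r}x^k[z_j,T]x^l .
\]
A word occurring in an element of $[z_j,T]$ has a letter other than $x$ among its first two or its last two letters. So no word occurring on the right hand side both begins and ends with $x^{2r+1}$. Taking $M=2r+1$, we get $v=0$.

\emph{Step 4: a common zero.} The operator $\ad L_1$ commutes with $D$ and acts on polynomial coefficients by $\sum_i\pa/\pa t_i$. This operator maps the polynomials of each positive degree onto those of the previous degree. Since $(Dw)_\bb\ne0$, there is therefore a polynomial $P\in I$ with $(D|P;\ba|)_\bb\ne0$. Choose distinct $s_1,\dots,s_q\in\K$ such that the functional
\[
\varepsilon\colon R\to\K,\qquad\varepsilon(P)=(D|P;\ba|)_\bb(s_1,\dots,s_q),
\]
does not vanish on $I$. Let $I'\subset R$ be the ideal generated by the elements $f[s_i,s_{i+1}]$, where $f$ is admissible and $b_i\in S$. Step 3 shows that
\[
\varepsilon(Pf[s_i,s_{i+1}])=0\qquad(P\in I).
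\]
Indeed, for $b_i=y$ this is the coefficient of $b_{i+1}\cdots b_{i-1}$ in $\Theta_0(Pf[\lambda,\rho])$, evaluated at $(s_{i+1},\dots,s_i)$. For $b_i=z_j$ we use $\Theta_j-\Theta_0$ in the same way and divide by $s_{i+1}-s_i$. Hence $\varepsilon(II')=0$, and $I'\ne R$. By the Nullstellensatz, $I'$ has a zero $t^0=(t_1^0,\dots,t_r^0)$ over an algebraic closure of $\K$.

\emph{Step 5: comparison of two graphs.} Consider two graphs on the vertex set $\{t_1^0,\dots,t_r^0\}\cup\{s_1,\dots,s_q\}$. The graph $\Gamma$ has an edge from $t_k^0$ to $t_{k+1}^0$ for each $a_k\in S$. The graph $\Gamma'$ has an edge from $s_i$ to $s_{i+1}$ for each $b_i\in S$. We claim that the ends of each edge of $\Gamma'$ are connected in $\Gamma$.

Suppose that $b_i\in S$ and that the connected component $V$ of $s_i$ in $\Gamma$ does not contain $s_{i+1}$. Put
\[
f_1=(\tau-s_i)\prod_{k:\,t_k^0\in V}(\tau-t_k)^2,\qquad f_2=(\tau-s_{i+1})\prod_{k:\,t_k^0\notin V}(\tau-t_k)^2 .
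\]
The resultant $\mathrm{Res}\in R$ of $f_1$ and $f_2$ does not vanish at $t^0$, and $\mathrm{Res}=k_1f_1+k_2f_2$ for some $k_1,k_2\in R[\tau]$. Let $f=k_1f_1=\mathrm{Res}-k_2f_2$. If $a_k\in S$, then $t_k$ and $t_{k+1}$ are both double roots of $f_1$ or both double roots of $f_2$. So $f$ is admissible. But $f[s_i,s_{i+1}]=\mathrm{Res}/(s_{i+1}-s_i)$ does not vanish at $t^0$. This contradiction proves the claim.

Let the rank of a graph be the number of its vertices minus the number of its connected components. By the claim, the rank of $\Gamma'$ is at most that of $\Gamma$. Since the $s_i$ are distinct, the rank of $\Gamma'$ is $\#_S(w')-1$ if $w'$ is full, and $\#_S(w')$ otherwise. The rank of $\Gamma$ is at most $\#_S(w)$. If $w$ is full, the edges of $\Gamma$ form a closed walk, and its rank is at most $\#_S(w)-1$. The proposition follows.
\end{proof}

\end{document}
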